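\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Ai{\operatorname{Ai}}
\newcommand\cT{\mathcal T}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\ctn{\mathcal T_n}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\op{o_{\mathrm p}}

\title[A phase transition for non-fringe subtrees]{A phase transition for non-fringe subtrees in conditioned Galton--Watson trees}
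\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the subtrees of a conditioned Galton--Watson tree of order $n$, giving weight $e^{tk}$ to a subtree with $k$ nodes, and find a second-order phase transition at a point $t_c<0$. The log-normal law known for $t=0$ holds for all $t>t_c$. In a window of width $n^{-1/3}$ around $t_c$, the logarithm of the total weight of the root subtrees is of order $n^{1/3}$ and has an explicit universal limit law of Airy type. We deduce the exponential order of the number of subtrees with $k\gg\log n$ nodes.
\end{abstract}

\maketitle

Section~\ref{Sdef} sets up the model, and Section~\ref{Smain} states the results and relates them to earlier work. Section~\ref{Scrit} locates the critical point and Sections~\ref{Swin}--\ref{Sgen} treat the window around it. The two phases are treated in Section~\ref{Sphases}, and the orders of the subtrees in Section~\ref{Sorder}.

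\section{Definitions}\label{Sdef}

\subsection{Subtrees}

All trees are finite, rooted and ordered. We write $|T|$ for the order (number of nodes) of $T$, $o$ for its root, and $T_v$ for the fringe subtree formed by a node $v$ and its descendants. Following Cai and Janson \cite{CJ}, a \emph{(non-fringe) subtree} is any non-empty connected set of nodes, and a \emph{root subtree} is one that contains $o$. Let $N_k(T)$ be the number of subtrees of order $k$. For real $t$, let
\begin{equation}
R(T;t):=\sum_{T'\text{ root subtree}}e^{t|T'|},\qquad
S(T;t):=\sum_k N_k(T)e^{tk}=\sum_{v\in T}R(T_v;t).
\end{equation}
Thus $S(T;t)$ is the subtree polynomial of Jamison \cite{Jam} evaluated at $e^t$. We often omit $t$ from the notation.

If the branches at the root are $T_1,\dots,T_d$, then $R(T)=e^t\prod_i(1+R(T_i))$. Put
\[
Y(T):=\log R(T),\qquad X(T):=\log\bigl(1+R(T)\bigr),
\]
and
\[
\varphi(y):=\log(1+e^y),\qquad p(y):=\varphi'(y)=\frac1{1+e^{-y}},\qquad f(y):=\varphi(y)-y.
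\]
Then $X=\varphi(Y)$, $0<f(y)\le e^{-y}$, and
\begin{equation}\label{rec}
Y(T)=t+\sum_{i=1}^d X(T_i)\ge t,\qquad X(T)=\sum_{v\in T}\bigl(t+f(Y(T_v))\bigr).
\end{equation}

\subsection{Conditioned Galton--Watson trees}

Throughout the paper the offspring distribution $\xi$ satisfies
\begin{equation}\label{ass}
\E\xi=1,\qquad \sigma^2:=\Var\xi>0,\qquad \E e^{\eps\xi}<\infty\text{ for some }\eps>0.
\end{equation}
Let $\Phi(z):=\E z^\xi$. The Galton--Watson tree is denoted by $\cT$, and $\ctn$ is $\cT$ conditioned on $|\cT|=n$. This covers uniformly random labelled, ordered and $d$-ary trees; see \cite{J12}.

If $h$ is the span of $\xi$, then $\pi_n:=\P(|\cT|=n)$ vanishes unless $n\equiv1\pmod h$. For such $n$ \cite[Section VI.7]{FS},
\begin{equation}\label{pin}
\pi_n=\frac{h}{\sigma\sqrt{2\pi}}\,n^{-3/2}\bigl(1+O(n^{-1})\bigr).
\end{equation}
For every bounded functional $g$ of trees, the average of $g$ over the $n$ fringe subtrees of $\ctn$ converges in probability to $\E g(\cT)$ \cite{Ald,J16}. Hence \eqref{rec} gives
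\begin{equation}\label{lln}
n^{-1}X(\ctn;t)\pto F(t):=t+\E f\bigl(Y(\cT;t)\bigr).
\end{equation}
As a limit of such functions, $F$ is non-negative, non-decreasing and convex.

\subsection{Bushes}

Let $v\in T$ have depth $j$. Deleting the edges of the path from $o$ to $v$ leaves $T_v$ and $j$ other components. We call these \emph{bushes} and number them from the root. (A bush remembers the position of the deleted edge at its root.) Let $\beta_i$ be the order of the $i$th bush, and let its \emph{value} $\zeta_i\ge t$ be $Y$ of that bush. Put $B_i:=\beta_1+\dots+\beta_i$ and $V_i:=\zeta_1+\dots+\zeta_i$. Iterating the recursion for $R$ gives
\begin{equation}\label{path}
1+R(T)=\sum_{i=0}^{j-1}e^{V_i}+e^{V_j}\bigl(1+R(T_v)\bigr).
\end{equation}

In a \emph{random bush}, the root has $k$ children with probability $k\P(\xi=k)$. One of them, chosen uniformly, is deleted, and the others carry independent copies of $\cT$. Since $\P(\cT=T)$ is a product over the nodes of $T$, we have the standard many-to-one formula: for $H\ge0$,
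\begin{equation}\label{mto}
\E\sum_{v\in\cT\text{ of depth }j}H(\text{bushes above }v,\ \cT_v)=\E H(\mathbf b_1,\dots,\mathbf b_j,\cT),
\end{equation}
where on the right the $\mathbf b_i$ are independent random bushes, independent of $\cT$. The order and value of a random bush are denoted by $\beta$ and $\zeta$. The variable $\zeta$ is not a.s.\ constant, and its mean is
\begin{equation}\label{drift}
D(t):=\E\zeta=t+\sigma^2\E\log\bigl(1+R(\cT;t)\bigr)\in(-\infty,\infty].
\end{equation}

\subsection{Some further notation}

Without an argument, $X$ and $Y$ mean $X(\cT)$ and $Y(\cT)$. We write $u\prec v$ if $u$ is a proper ancestor of $v$. The letters $C$ and $c$ denote positive constants that may change from line to line. The symbols $\Op$ and $\op$ have their usual meanings, and w.h.p.\ means with probability tending to $1$. $\Ai$ is the Airy function.

\section{Main results}\label{Smain}

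Cai and Janson \cite{CJ} proved that $R(\ctn;0)$ and $S(\ctn;0)$ are asymptotically log-normal. Our first theorem shows that this is the behaviour of one of two phases.

\begin{theorem}\label{Tphase}
Assume \eqref{ass}. The equation $D(t)=0$ has a unique solution $t_c$, and $t_c<0$. The function $F$ is continuously differentiable, and $F(t)>0$ if and only if $t>t_c$. There are constants $c_1,c_2>0$ such that
\begin{equation}\label{quad}
F(t)\sim 3c_1c_2^{-2}(t-t_c)^2\qquad\text{as }t\downarrow t_c.
\end{equation}
For fixed $t$, the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $t<t_c$, then $R(\ctn;t)$ converges in distribution to a finite random variable, and $\log S(\ctn;t)=\Op(\log n)$.
\item[(ii)] If $t>t_c$, then for some $\gamma^2=\gamma^2(t)>0$,
\[
\frac{\log R(\ctn;t)-nF(t)}{\sqrt n}\dto N(0,\gamma^2),\qquad
\frac{\log S(\ctn;t)-nF(t)}{\sqrt n}\dto N(0,\gamma^2).
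\]
\end{enumerate}
\end{theorem}

The constants $c_1$ and $c_2$ are defined in \eqref{c12}. Our main result describes the passage between the phases. Apart from $t_c$, $c_1$ and $c_2$, nothing in it depends on $\xi$.

\begin{theorem}\label{Twin}
Assume \eqref{ass}. Let $\alpha\in\mathbb R$ and $t_n=t_c+(\alpha+o(1))c_2n^{-1/3}$. Then
\begin{equation}\label{win}
\frac{\log R(\ctn;t_n)}{c_1n^{1/3}}\dto Z_\alpha,
\end{equation}
where $Z_\alpha$ has the density
\begin{equation}\label{rho}
\rho_\alpha(x)=\sqrt{\frac3x}\,e^{2\alpha x-2\alpha^3/3}\bigl(-\Ai'(x+\alpha^2)-\alpha\Ai(x+\alpha^2)\bigr),\qquad x>0.
\end{equation}
Furthermore, both $n^{-1/3}\log S(\ctn;t_n)$ and its reciprocal are $\Op(1)$.
\end{theorem}

\begin{remark}\label{Rends}
At the critical point the density is $-\sqrt{3/x}\,\Ai'(x)$. The standard asymptotics of $\Ai$ and $\Ai'$, together with Scheff\'e's lemma, show that $(Z_\alpha-3\alpha^2)/(2\sqrt\alpha)\dto N(0,1)$ as $\alpha\to\infty$. Likewise $3|\alpha|Z_\alpha$ converges to a Gamma$(\frac12)$ variable as $\alpha\to-\infty$.
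\end{remark}

The transition is also visible in the subtrees themselves. The exponents are those of the double jump in the Erd\H os--R\'enyi graph.

\begin{theorem}\label{Torder}
Assume \eqref{ass}. Given $\ctn$, choose a root subtree $\ctn'$ with probability proportional to $e^{t|\ctn'|}$.
\begin{enumerate}
\item[(i)] If $t<t_c$ is fixed, then $|\ctn'|=\Op(1)$.
\item[(ii)] If $t=t_n$ as in Theorem~\ref{Twin}, then both $n^{-2/3}|\ctn'|$ and its reciprocal are $\Op(1)$.
\item[(iii)] If $t>t_c$ is fixed, then $|\ctn'|/n\pto F'(t)>0$. Moreover, $F'(t)\sim 6c_1c_2^{-2}(t-t_c)$ as $t\downarrow t_c$.
\end{enumerate}
\end{theorem}

Finally, we count the subtrees of a given order. Let $\Psi(u):=\inf_t(F(t)-ut)$ for $0<u<1$.

\begin{theorem}\label{Tcount}
Assume \eqref{ass}. The function $\Psi$ is positive and concave, and
\begin{equation}\label{Psi0}
\Psi(u)=|t_c|u-\frac{c_2^2}{12c_1}u^2+o(u^2)\qquad\text{as }u\downarrow0.
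\end{equation}
If $k=k_n$ satisfies $k/\log n\to\infty$ and $\limsup k/n<1$, then
\[
\frac{\log N_k(\ctn)}{n\Psi(k/n)}\pto1.
\]
In particular, $N_k(\ctn)^{1/k}\pto e^{|t_c|}$ whenever $\log n\ll k\ll n$.
\end{theorem}

\begin{example}
The typical count can be far below its mean. For uniformly random labelled trees, $\xi$ is Poisson$(1)$, and
\[
\E N_k(\ctn)=\binom nk k^{k-1}n^{1-k}=e^{k+o(k)}\qquad\text{for }\log n\ll k\ll n.
\]
Here $\E R(\cT;-1)$ is the smallest solution of $r=e^{r-1}$, which is $1$. Jensen's inequality gives $D(-1)\le\log2-1<0$, so $e^{|t_c|}<e$.
\end{example}

\begin{remark}
For $t=0$, the log-normal law was proved by Wagner \cite{Wag} for labelled trees and in \cite{CJ} for every $\xi$ with finite variance. Cambie, Wagner and Wang \cite{CWW} proved the law of large numbers for all locally convergent sequences of trees. The order of a uniformly random subtree is studied in \cite{RW}. It is also studied in \cite[Section 6]{CJ}, where the weights $e^{tk}$ are averaged over the random tree. Subtrees of a fixed shape are counted in \cite{J21,RR}. To our knowledge, the phase transition is new.
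\end{remark}

\begin{remark}
If $\varphi(y)$ is replaced by $\max(y,0)$, and $t$ by a random integer at each node, then \eqref{rec} becomes the recursion for the flux of cars in parking on trees. It is a relative of the Derrida--Retaux model \cite{DR}. The phase transition for parking was found by Lackner and Panholzer \cite{LP}, and it was located for Galton--Watson trees by Goldschmidt and Przykucki \cite{GP} and Curien and H\'enard \cite{CH}. The idea of using the drift along a spine comes from the last two papers. For labelled trees with uniformly placed cars, Contat and Curien \cite{CC} found a critical window with flux of order $n^{1/3}$, by a coupling with a random graph; see also \cite{CC2}.

Our use of a double zero of a discriminant is the quadratic method of Brown and Tutte, see \cite{BJ}. That method is known to lead to Airy laws for planar maps \cite{BFSS}. For parking, the functional equation contains one unknown constant, and the critical point is explicit. Our equation \eqref{fe} contains an unknown function, and we cannot solve it. Instead we prove directly that the discriminant has a zero of order exactly three at $t_c$, and that this zero unfolds at a non-zero speed (Lemmas~\ref{Lspeed} and~\ref{Lcubic}).
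\end{remark}

\begin{remark}
In the window we determine the order of $\log S(\ctn;t_n)$, but not its limit law. We also leave open how far the moment condition in \eqref{ass} can be relaxed.
\end{remark}

\section{The critical point}\label{Scrit}

In this section $t$ ranges over a compact interval, which may be taken as large as needed.

\subsection{A quadratic equation}

For $0<z\le1$ and $\Re\lambda\ge0$, let $a:=ze^{-\lambda t}$ and
\begin{equation}\label{GK}
G(\lambda):=\E\bigl[z^{|\cT|}e^{-\lambda X}\bigr],\qquad
K(\lambda):=\E\bigl[z^\beta e^{-\lambda\zeta}\bigr]-1=a\Phi'(G(\lambda))-1.
\end{equation}
We write $K(\lambda;z,t)$ and so on when the parameters matter. By \eqref{rec}, we have $\E[z^{|\cT|}e^{-\lambda Y}]=a\Phi(G)$, and thus
\begin{equation}\label{fe}
a\Phi(G)-G=\psi(\lambda):=\E\bigl[z^{|\cT|}\bigl(e^{-\lambda Y}-e^{-\lambda X}\bigr)\bigr].
\end{equation}
The function $\psi$ is more regular than $G$. Indeed, $Y\ge t$ and $f(y)\le e^{-y}$, so
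\[
e^{-\lambda Y}-e^{-\lambda X}=e^{-\lambda Y}\bigl(1-e^{-\lambda f(Y)}\bigr)
\]
is uniformly bounded for all complex $|\lambda|\le\frac12$. Hence $\psi$ is analytic in $|\lambda|<\frac12$ and jointly continuous in $(\lambda,z,t)$. Moreover, by \eqref{pin},
\begin{equation}\label{psiz}
|\psi(\lambda;z,t)-\psi(\lambda;1,t)|\le C\E\bigl[1-z^{|\cT|}\bigr]=O\bigl(\sqrt{1-z}\bigr).
\end{equation}

We complete the square in \eqref{fe}. For complex $a$ near $1$, let $g_*(a)$ be the solution near $1$ of $a\Phi'(g)=1$, and put
\[
\Phi_*(a):=a\Phi(g_*(a))-g_*(a)=(a-1)-\frac{(a-1)^2}{2\sigma^2}+O(|a-1|^3).
\]
By Taylor's formula, $a\Phi(g)-g-\Phi_*(a)=\omega(g,a)^2$. Here $\omega$ is analytic near $(1,1)$ and real for real arguments, with $\omega(g_*(a),a)=0$ and $\omega_g(1,1)=\sigma/\sqrt2$.

Since $0\le X\le C|\cT|$, we have $G\to1$ as $(\lambda,z)\to(0,1)$, uniformly in $t$. So for $z$ near $1$, and $\lambda$ in a fixed small disc around $0$, we may define
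\[
\Delta(\lambda):=\psi(\lambda)-\Phi_*(a),\qquad\text{and, if }\Re\lambda\ge0,\qquad W(\lambda):=\omega(G(\lambda),a).
\]
Then
\begin{equation}\label{WK}
W^2=\Delta,\qquad K=2\omega_g(G,a)\,W.
\end{equation}
In particular, if the disc is small enough, $K$ and $W$ have the same sign for real $\lambda$. As $(\lambda,z)\to(0,1)$,
\begin{equation}\label{KG}
K=\bigl(\sqrt2\,\sigma+o(1)\bigr)W,\qquad G-g_*(a)=\bigl(\sqrt2/\sigma+o(1)\bigr)W.
\end{equation}

Write $\Delta(\lambda)=\sum_j\Delta_j(z,t)\lambda^j$ and $\Delta_j(t):=\Delta_j(1,t)$. Then
\begin{gather}
\Delta_0(z,t)=-\Phi_*(z)\sim1-z,\qquad
\Delta_2(z,t)=\Delta_2(t)+O\bigl(\sqrt{1-z}\bigr),\label{Dz}\\
\Delta_0(t)=0,\qquad\Delta_1(t)=F(t),\qquad
\Delta_2(t)=\tfrac12\E[Y^2-X^2]-\tfrac12t^2(1-\sigma^{-2}),\label{D012}
\end{gather}
where the second estimate in \eqref{Dz} follows from \eqref{psiz} and Cauchy's formula.

We now define $t_c:=\sup\{t:F(t)=0\}$. The next two lemmas show that this agrees with the definition in Theorem~\ref{Tphase}.

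\begin{lemma}\label{Ldich}
We have $F(t)>0$ if and only if $D(t)=\infty$. If $F(t)=0$, then
\begin{equation}\label{D2}
D(t)^2=2\sigma^2\Delta_2(t).
\end{equation}
Furthermore, $-\infty<t_c<0$, and $D(t_1)=0$ for some $t_1\le t_c$.
\end{lemma}

\begin{proof}
Take $z=1$ and let $\lambda\downarrow0$. Then $K(\lambda)/\lambda\to-D(t)$, while
\[
K(\lambda)^2=(2\sigma^2+o(1))\bigl(F(t)\lambda+\Delta_2(t)\lambda^2+O(\lambda^3)\bigr).
\]
This proves the first two claims.

Choose $\eps>0$ with $\Phi(1+\eps)<\infty$. If $e^t\Phi(1+\eps)\le\eps$, then induction on the height of the counted subtrees gives $\E R(\cT;t)\le\eps$. Then $D(t)<\infty$ and $F(t)=0$. Since $F(0)>0$ and $F$ is continuous, $-\infty<t_c<0$ and $F(t_c)=0$.

On $(-\infty,t_c]$ the function $D$ is finite, strictly increasing and continuous, and it tends to $-\infty$ at $-\infty$. It remains to show that $D(t_c)\ge0$. Suppose not. Then $\Delta_2(t_c)>0$, so there is $\lambda_0>0$ such that $\Delta>0$ on $(0,\lambda_0]$ for all $t$ near $t_c$. Thus $K$ has no zero in $(0,\lambda_0]$.

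For $t>t_c$ we have $D(t)=\infty$, so $K$ is negative just to the right of $0$, and hence $K(\lambda_0)<0$. By continuity, $K(\lambda_0;1,t_c)\le0$. This contradicts Jensen's inequality $K(\lambda_0;1,t_c)\ge e^{-\lambda_0D(t_c)}-1>0$.
\end{proof}

\subsection{Derivatives with respect to $t$}

Let $\zeta_1,\zeta_2,\dots$ be the values of independent random bushes. Define a Markov chain and weights by
\[
Y_{j+1}:=\varphi(Y_j)+\zeta_{j+1},\qquad \Pi_j:=\prod_{i<j}p(Y_i)\downarrow\Pi_\infty.
\]
Unless we say otherwise, $Y_0=Y(\cT)$ for an independent $\cT$. We use the same trees for all $t$, so that everything is continuous in $t$.

Differentiating \eqref{rec} gives
\begin{equation}\label{dY}
\frac{\partial Y(T)}{\partial t}=\sum_{v\in T}\ \prod_{o\prec u\preceq v}p(Y(T_u)).
\end{equation}
By \eqref{mto} and Fubini's theorem, for a continuously differentiable function $g$,
\begin{equation}\label{green}
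\E\bigl[g(Y(\cT;t''))-g(Y(\cT;t'))\bigr]=\int_{t'}^{t''}\sum_{j\ge0}\E\bigl[g'(Y_j)\Pi_j\bigr]\,dt,
\end{equation}
provided that the right-hand side is finite with $g'$ replaced by $|g'|$.

\begin{lemma}\label{Lspeed}
We have $D(t_c)=0$. The function $\Delta_2(t)$ is differentiable at $t_c$, with $\Delta_2(t_c)=0$ and $b:=-\Delta_2'(t_c)>0$. The function $\Delta_3(t)$ is Lipschitz near $t_c$.
\end{lemma}

\begin{proof}
Let $t_1$ be as in Lemma~\ref{Ldich}. At $t_1$ the variable $\zeta$ is non-constant with mean $0$. Hence $\varrho:=\E e^{-\zeta/2}\ge1+c$ for $t$ in a neighbourhood of $t_1$, to which we restrict $t$.

Start the chain at any $y\ge t$, and let $w_j:=\E[e^{-Y_j/2}\Pi_j]$, so that $w_j\le C\E\Pi_j$. Since $e^{-\varphi(y)}=e^{-y}p(y)$ and $1-p^{3/2}\le\frac32(1-p)$,
\[
w_{j+1}=\varrho\,\E\bigl[e^{-Y_j/2}p(Y_j)^{3/2}\Pi_j\bigr]\ge\varrho w_j-C\E[\Pi_j-\Pi_{j+1}].
\]
Summing over $j$ yields, uniformly in $t$ and $y$,
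\begin{equation}\label{tail}
\sum_{j\ge J}\E\bigl[e^{-Y_j/2}\Pi_j\bigr]\le C\E\Pi_J,\qquad J\ge0.
\end{equation}

Let $g_2(y):=\frac12(y^2-\varphi(y)^2)$ and $g_3(y):=\frac16(\varphi(y)^3-y^3)$. For $i=2,3$, the coefficient $\Delta_i(t)$ equals $\E g_i(Y)$ plus a polynomial in $t$, and $|g_i'(y)|\le Ce^{-y/2}$ for $y\ge t$. By \eqref{green} and \eqref{tail}, $\Delta_2$ and $\Delta_3$ are Lipschitz near $t_1$.

Now take $t=t_1$. Since $\E\zeta=0$ and $g_2'(y)=y-p(y)\varphi(y)$,
\[
\E[Y_{j+1}\Pi_{j+1}]=\E[Y_j\Pi_j]-\E[g_2'(Y_j)\Pi_j].
\]
Thus, for the chain started at $y$, the limit
\begin{equation}\label{harm}
\phi(y):=\lim_{j\to\infty}\E[Y_j\Pi_j]=y-\sum_{j\ge0}\E[g_2'(Y_j)\Pi_j]
\end{equation}
exists, and $|\phi(y)-y|\le C$ by \eqref{tail}. If $\Pi_\infty>0$, then $Y_j\to\infty$. Since $Y_j\Pi_j\ge-|t|$, Fatou's lemma shows that $\Pi_\infty=0$ a.s. Hence $\E\Pi_j\to0$, and $Y_j\ge t$ gives $\phi(y)\ge0$.

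The variable $Y=Y(\cT;t_1)$ is unbounded: $\P(\zeta>0)>0$, and by \eqref{path} a stack of many copies of a bush with positive value has a large $R$. Consequently,
\[
\E\phi(Y)\ge\E\max(Y-C,0)>0.
\]

Return to $Y_0=Y(\cT)$. Each term of the sum in \eqref{green} with $g=g_2$ is continuous in $t$. By \eqref{tail}, the terms with $j\ge J$ contribute at most $C\E\Pi_J$. This bound is continuous in $t$, and at $t_1$ it tends to $0$ as $J\to\infty$. So the sum is continuous at $t_1$. By \eqref{D012} and \eqref{harm},
\[
\Delta_2'(t_1)=\E Y-\E\phi(Y)-t_1(1-\sigma^{-2})=-\E\phi(Y)<0,
\]
because $\E Y=t_1+\E X$, and $\E X=-t_1/\sigma^2$ by \eqref{drift}.

By \eqref{D2}, $\Delta_2(t_1)=0$. So $\Delta_2(t)<0$ just to the right of $t_1$, and there \eqref{D2} forces $F(t)>0$. Hence $t_1=t_c$.
\end{proof}

\begin{lemma}\label{Lcubic}
If $t<t_c$, then $\E e^{\eps X}<\infty$ for some $\eps>0$. Furthermore, $\kappa:=\Delta_3(t_c)>0$.
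\end{lemma}

\begin{proof}
Let $z=1$ and $t<t_c$. Then $D(t)<0$, so $\Delta_2(t)>0$ and $K(\lambda)>0$ for $\lambda>0$. Thus $W=\lambda\sqrt{\Delta/\lambda^2}$ for small $\lambda\ge0$, and this function is analytic at $0$. Inverting $g\mapsto\omega(g,a)$, we see that $G$ extends analytically to a neighbourhood of $0$. The abscissa of convergence of the Laplace transform of a positive measure is a singular point \cite[Theorem II.5b]{Wid}. This proves the first claim.

Now $K(\lambda)=|D|\lambda+\frac12\E\zeta^2\,\lambda^2+\cdots$. In the expansion $2\omega_g(G,a)=\sqrt2\,\sigma+O(\lambda)$, the coefficient of $\lambda$ stays bounded as $t\uparrow t_c$, because $|G'(0)|=\E X\le\E X(\cT;t_c)<\infty$. Comparing the coefficients of $\lambda^3$ in $K^2=4\omega_g^2\Delta$, and using \eqref{D2}, we obtain
\[
|D(t)|\E\zeta^2=2\sigma^2\Delta_3(t)+O\bigl(D(t)^2\bigr).
\]
As $t\uparrow t_c$, Fatou's lemma keeps $\E\zeta^2$ bounded away from $0$, and $D(t)^2\sim2\sigma^2b(t_c-t)$. Hence $\Delta_3(t)\ge c\sqrt{t_c-t}$ for $t<t_c$ close to $t_c$. Since $\Delta_3$ is Lipschitz, this is impossible if $\Delta_3(t_c)\le0$.
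\end{proof}

The constants in Section~\ref{Smain} are
\begin{equation}\label{c12}
c_1:=(3\kappa/4)^{1/3},\qquad c_2:=4c_1^2/b.
\end{equation}

\subsection{The zeros of the discriminant}

\begin{lemma}\label{Lfac}
There is $r>0$ with the following property. Let $(z,t)\to(1,t_c)$, where either $z<1$, or $z=1$ and $t>t_c$. Then eventually there are $\ell>0$ and $\mu\ge0$, both tending to $0$, such that
\begin{equation}\label{fac}
\Delta(\lambda)=U(\lambda)(\lambda-\ell)^2(\lambda+\mu),\qquad|\lambda|\le r.
\end{equation}
Here $U$ converges uniformly to a zero-free analytic function with value $\kappa$ at $0$. For $0\le\lambda\le r$,
\begin{equation}\label{Wfac}
W(\lambda)=\sqrt{U(\lambda)}\,(\lambda-\ell)\sqrt{\lambda+\mu}.
\end{equation}
In particular,
\begin{equation}\label{coef}
\Delta_0(z,t)=U(0)\ell^2\mu,\qquad
\Delta_2(z,t)=\kappa(\mu-2\ell)+o(\ell+\mu).
\end{equation}
\end{lemma}

\begin{proof}
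We have $\Delta(\lambda;1,t_c)=\kappa\lambda^3+\cdots$. Choose $r$ so small that this function has no other zero in $|\lambda|\le r$. By Hurwitz's theorem, $\Delta$ eventually has exactly three zeros in this disc, and they tend to $0$. The quotient $U$ of $\Delta$ by the corresponding monic cubic converges uniformly, by the maximum principle.

Jensen's inequality gives $K(r;1,t_c)>0$, so eventually $K(r)>0$. On the other hand, $K(\lambda)<0$ for small $\lambda>0$. For $z<1$ this holds since $K(0)=\E z^\beta-1<0$, and for $z=1$ since $D(t)=\infty$.

Hence $W$ has a zero $\ell\in(0,r)$. As $W$ is analytic at $\ell$, this is a double zero of $\Delta=W^2$. The third zero $-\mu$ is real, and $\mu\ge0$ because $\Delta(0)\ge0$. The signs just found give \eqref{Wfac}, and expanding \eqref{fac} gives \eqref{coef}.
\end{proof}

\section{The critical window}\label{Swin}

In this section we prove \eqref{win}. Let $t=t_n$ and $\delta_n:=1/(c_1n^{1/3})$. By \eqref{c12},
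\begin{equation}\label{scale}
\kappa\delta_n^3=\frac4{3n},\qquad b(t_n-t_c)=(3\alpha+o(1))\kappa\delta_n.
\end{equation}
We first find the limit when the order of the tree is averaged, and then remove the averaging.

\subsection{Trees of random order}

Define a measure $\nu_n$ on $[0,\infty)^2$ by
\[
\int g(s,x)\,d\nu_n:=\sigma\sqrt{2/n}\;\E\bigl[|\cT|\,g\bigl(|\cT|/n,\ \delta_nX(\cT;t_n)\bigr)\bigr].
\]

\begin{lemma}\label{Lavg}
There are probability densities $\rho_{\alpha,s}$, $s>0$, depending continuously on $s$ in $L^1(0,\infty)$, such that $\rho_{\alpha,1}=\rho_\alpha$ and
\[
e^{-s}\,d\nu_n\to e^{-s}(\pi s)^{-1/2}\rho_{\alpha,s}(x)\,ds\,dx\qquad\text{weakly}.
\]
\end{lemma}

\begin{proof}
Fix $q>0$ and apply Lemma~\ref{Lfac} with $z=e^{-q/n}$. Put $L_n:=\ell/\delta_n$ and $M_n:=\mu/\delta_n$. By \eqref{coef}, \eqref{Dz}, \eqref{scale} and Lemma~\ref{Lspeed},
\[
\tfrac43L_n^2M_n\to q,\qquad M_n-2L_n=-3\alpha+o(1)+o(L_n+M_n).
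\]
If $L_n+M_n\to\infty$ along a subsequence, then the second relation gives $M_n\sim2L_n$, which contradicts the first. So $(L_n,M_n)$ is bounded, and it converges to the unique positive solution of the limiting equations:
\begin{equation}\label{LM}
L_n\to L:=\tfrac12(w+\alpha),\qquad M_n\to M:=w-2\alpha.
\end{equation}
Here $w=w(q)>\max(2\alpha,-\alpha)$ is determined by $Q(w)=q$, where
\[
Q(w):=\tfrac13(w+\alpha)^2(w-2\alpha)=\tfrac13w^3-\alpha^2w-\tfrac23\alpha^3.
\]

Fix $\eta\ge0$ and take $\lambda=\delta_n\eta$. We have $g_*(a)=g_*(e^{-\lambda t_n})+O(1/n)$. Thus \eqref{KG}, \eqref{Wfac} and \eqref{scale} give
\[
\sigma\sqrt{2n}\,\Bigl(G\bigl(\delta_n\eta;e^{-q/n},t_n\bigr)-g_*\bigl(e^{-\delta_n\eta t_n}\bigr)\Bigr)\to\frac4{\sqrt3}(\eta-L)\sqrt{\eta+M}.
\]
The left-hand side is convex in $q$ and the limit is differentiable, so the derivatives in $q$ converge too. Using $Q'(w)=w^2-\alpha^2$, we obtain
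\begin{equation}\label{lap}
\int e^{-qs-\eta x}\,d\nu_n\to\frac{\sqrt3}{(w+\alpha)\sqrt{\eta+w-2\alpha}}.
\end{equation}
By the continuity theorem for Laplace transforms, $e^{-s}d\nu_n\to e^{-s}d\nu$ weakly, where $\nu$ is a measure with the transform in \eqref{lap}. For $\eta=0$ this transform is $q^{-1/2}$, so the $s$-marginal of $\nu$ is $(\pi s)^{-1/2}ds$.

To identify $\nu$, fix $w_0>2|\alpha|$. Let $\Gamma$ consist of the two rays from $w_0$ in the directions $e^{\pm i\pi/3}$, oriented upwards, and define
\[
\rho_{\alpha,s}(x):=\sqrt{\frac{3s}x}\,\frac1{2\pi i}\int_\Gamma(y-\alpha)\,e^{sQ(y)-(y-2\alpha)x}\,dy.
\]
On $\Gamma$ we have $\Re Q(y)\le C-c|y|^3$ and $\Re(y-2\alpha)\ge c|y|$. Thus $s\mapsto\rho_{\alpha,s}$ is continuous in $L^1$. For large $q$, Fubini's theorem gives
\[
\iint e^{-qs-\eta x}\frac{\rho_{\alpha,s}(x)}{\sqrt{\pi s}}\,ds\,dx
=\frac{\sqrt3}{2\pi i}\int_\Gamma\frac{(y-\alpha)\,dy}{(q-Q(y))\sqrt{\eta+y-2\alpha}}.
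\]
Close the contour to the right. For large $q$ the only enclosed pole is $y=w$, and the residue theorem gives the right-hand side of \eqref{lap}.

Hence $\nu$ has the density $(\pi s)^{-1/2}\rho_{\alpha,s}(x)$. So $\rho_{\alpha,s}$ is a probability density for almost every $s$, and by continuity for every $s$. Finally,
\[
\Ai(x)=\frac1{2\pi i}\int_\Gamma e^{y^3/3-xy}\,dy
\]
shows that $\rho_{\alpha,1}$ is given by \eqref{rho}.
\end{proof}

\subsection{Trees of fixed order}

Let $J\ge1$ and choose a node of $\ctn$ uniformly at random. Let $\cA_J$ be the event that this node lies in a fringe subtree of order at least $n/2$ whose root has depth $J$. On $\cA_J$, denote this fringe subtree by $\cT^*$. By \eqref{mto}, for a bounded function $H$ of the $J$ bushes above $\cT^*$ and of $\cT^*$,
\begin{equation}\label{top}
\E[H;\cA_J]=\sum_{k\le n/2}\frac{(n-k)\pi_{n-k}}{n\pi_n}\,
\E\bigl[H(\mathbf b_1,\dots,\mathbf b_J,\cT_{n-k});\,B_J=k\bigr].
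\end{equation}

The variable $\beta$ takes only multiples of $h$ as values, and it takes all large ones. For such $k$, the ratio in \eqref{top} is $(1-k/n)^{-1/2}(1+O(n^{-1}))$, and in particular it is bounded. Taking $\lambda=0$ in \eqref{WK}--\eqref{Dz} gives
\begin{equation}\label{beta}
1-\E z^\beta\sim\sigma\sqrt{2(1-z)}\qquad\text{as }z\uparrow1.
\end{equation}
It follows that $\P(B_J>k)=O(J/\sqrt k)$. Thus \eqref{top} with $H=1$ yields
\begin{equation}\label{AJ}
\P(\cA_J^{\,c})=O\bigl(J/\sqrt n\bigr).
\end{equation}

\begin{proof}[Proof of \eqref{win}]
Since $X(\ctn)-Y(\ctn)$ is bounded, we may consider $X(\ctn)$. Let $g$ be a bounded Lipschitz function, let $\eps>0$ be small, and take $J:=\lfloor\eps\sqrt n\rfloor$. On $\cA_J$, \eqref{path} gives
\begin{equation}\label{diff}
|X(\ctn)-X(\cT^*)|\le\max_{j\le J}|V_j|+\log(J+1).
\end{equation}

We bound the maximum for independent bushes. Take $z=1$. Lemma~\ref{Lfac} with $z=1$ and $t>t_c$ gives $\mu=0$, $\Delta_2(t)\sim-2\kappa\ell$ and $F(t)\sim\kappa\ell^2$. Hence, by Lemma~\ref{Lspeed},
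\begin{equation}\label{Fquad}
F(t)\sim\frac{b^2}{4\kappa}(t-t_c)^2\qquad\text{as }t\downarrow t_c.
\end{equation}
Thus $F(t_n)=O(n^{-2/3})$, and also $\Delta_2(t_n)=O(n^{-1/3})$. For $\lambda\in\{\delta_n,2\delta_n\}$ we get $\Delta(\lambda)=O(1/n)$, and so $K(\lambda)=O(n^{-1/2})$.

The martingale $e^{-\delta_nV_j}(1+K(\delta_n))^{-j}$ has mean $1$, and its variance at time $J$ is
\[
\Bigl(\frac{1+K(2\delta_n)}{(1+K(\delta_n))^2}\Bigr)^J-1=O(\eps).
\]
Also $(1+K(\delta_n))^j=1+O(\eps)$ for $j\le J$. By Doob's inequality, $\delta_n\max_{j\le J}|V_j|=O(\eps^{1/4})$ except on an event of probability $O(\eps^{1/2})$. By \eqref{top}, the same holds for the bushes in $\ctn$ on $\cA_J$. With \eqref{AJ} and \eqref{diff}, this gives
\begin{equation}\label{approx}
\limsup_{n\to\infty}\,\bigl|\E g(\delta_nX(\ctn))-\E[g(\delta_nX(\cT^*));\cA_J]\bigr|=O(\eps^{1/4}).
\end{equation}

By \eqref{beta}, $B_J/n$ converges to the stable law with Laplace transform $e^{-\eps\sigma\sqrt{2q}}$. Let $p_\eps$ be its density. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} gives
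\[
\P(B_J=k)=\frac hn\bigl(p_\eps(k/n)+o(1)\bigr),
\]
uniformly over multiples $k$ of $h$. Inserting this and \eqref{pin} in \eqref{top}, and using Lemma~\ref{Lavg}, we get
\begin{align*}
\E[g(\delta_nX(\cT^*));\cA_J]
&=\sqrt\pi\int_{1/2\le s\le1}p_\eps(1-s)g(x)\,d\nu_n+o(1)\\
&\to\int_{1/2}^1\frac{p_\eps(1-s)}{\sqrt s}\int_0^\infty g(x)\rho_{\alpha,s}(x)\,dx\,ds.
\end{align*}
As $\eps\to0$, the density $p_\eps$ concentrates at $0$, so the last expression tends to $\int g\rho_\alpha$. Together with \eqref{approx}, this proves \eqref{win}.
\end{proof}

\section{General subtrees}\label{Sgen}

Since $S\ge R$ and $Z_\alpha>0$ a.s., the next lemma completes the proof of Theorem~\ref{Twin}.

\begin{lemma}\label{LSR}
Let $t_n$ be a bounded sequence with $t_n\ge t_c-An^{-1/3}$ for a constant $A\ge0$. Then
\[
0\le\log S(\ctn;t_n)-\log R(\ctn;t_n)=\Op(n^{1/3}).
\]
\end{lemma}

\begin{proof}
For a node $v$, let $V(v)$ be the sum of the values of the bushes above $v$. By \eqref{path}, $R(T_v)\le e^{-V(v)}R(T)$. It thus suffices to show that $\max_{v\in\ctn}(-V(v))=\Op(n^{1/3})$.

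There is $c_0>0$ such that, with $\lambda_m:=c_0m^{-1/3}$,
\[
K\bigl(\lambda_m;e^{-1/m},t_c-Am^{-1/3}\bigr)\le0\qquad\text{for all }m\ge1.
\]
For large $m$ this follows from \eqref{Wfac} and \eqref{LM} with $q=1$. For the finitely many other $m$, it follows by continuity from $K(0)<0$.

Since $K$ decreases in $t$, the process $e^{-B_j/m-\lambda_mV_j}$ for independent bushes is a supermartingale when $t=t_n$ and $m\le n$. Hence, for $u>0$,
\[
\P(V_j<-u\text{ and }B_j\le m\text{ for some }j)\le e^{1-\lambda_mu}.
\]

Define the \emph{core} of a tree of order $m$ as the set of nodes $v$ with $|T_v|>m/2$; it is a path starting at the root. Apply \eqref{mto} to the first core node with $V(v)<-u$. As $\pi_{m-k}/\pi_m\le C$ for $k<m/2$, we obtain
\begin{equation}\label{core}
\P\bigl(V(v)<-u\text{ for some }v\text{ in the core of }\cT_m\bigr)\le Ce^{-\lambda_mu}.
\end{equation}

Decompose $\ctn$ recursively. Call the root a \emph{head}. If $w$ is a head, then every node that is outside the core of $T_w$, but whose parent is in that core, is also a head. Whether a node is a head depends only on the orders of the fringe subtrees at it and at its ancestors. So, given that $w$ is a head with $|T_w|=m$, the tree $T_w$ is distributed as $\cT_m$.

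Say that a head $w$ has level $i$ if $2^{-i-1}n<|T_w|\le2^{-i}n$. Every path from the root meets at most one head of each level. In particular, there are at most $2^{i+1}$ heads of level $i$.

Let $x\ge1$ and $u_i:=c_0^{-1}(2^{-i}n)^{1/3}(i+x)$. By \eqref{core}, except on an event of probability
\[
\sum_iC2^ie^{-i-x}=O(e^{-x}),
\]
every head $w$ of level $i$ satisfies $V(v)-V(w)\ge-u_i$ for all $v$ in the core of $T_w$. A step from a core to the next head adds one bush, of value at least $t_n$. Hence, outside the exceptional event, every node $v$ satisfies
\[
-V(v)\le\sum_iu_i+C\log n\le Cxn^{1/3}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Tphase}}\label{Sphases}

The statements about $t_c$ and the sign of $F$ follow from Lemmas~\ref{Ldich} and~\ref{Lspeed}. Formula \eqref{quad} is \eqref{Fquad}, since $b^2/(4\kappa)=3c_1c_2^{-2}$. In particular, $F$ is differentiable at $t_c$.

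We have $f'=p-1$ and $\sum_j(1-p(Y_j))\Pi_j=1-\Pi_\infty$. So \eqref{green} shows that $F$ is an integral of $\E\Pi_\infty$. If $t>t_c$, we can choose $\lambda\in(0,1]$ with $K(\lambda)=K(\lambda;1,t)<0$. Since $Y_j\ge t+V_j$,
\[
0\le\E\Pi_J-\E\Pi_\infty\le\sum_{j\ge J}\E e^{-\lambda Y_j}\le e^{-\lambda t}\sum_{j\ge J}(1+K(\lambda))^j.
\]
Thus $\E\Pi_\infty$ is a locally uniform limit of continuous functions on $(t_c,\infty)$. The convex function $F$ is therefore differentiable everywhere, and hence continuously differentiable.

\subsection{The case $t<t_c$}

By \eqref{mto} and Lemma~\ref{Lcubic}, the expected number of nodes $v\in\ctn$ with $X(T_v)>u$ is at most
\[
\pi_n^{-1}n\P(X>u)\le Cn^{5/2}e^{-\eps u}.
\]
So w.h.p.\ $\max_vX(T_v)\le C\log n$, which gives the bound on $S(\ctn)$.

Take $J:=\lfloor n^{1/4}\rfloor$. For independent bushes $B_J=\op(n)$. By \eqref{top} and \eqref{AJ}, the $J$ bushes above $\cT^*$ are therefore within total variation distance $o(1)$ of independent random bushes. Since $D(t)<0$, w.h.p.\ $V_J\le-cJ$, so the last term in \eqref{path} tends to $0$ in probability. Hence
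\[
R(\ctn)\dto\sum_{j\ge1}e^{V_j},
\]
and the sum is a.s.\ finite by the law of large numbers. This proves (i).

\subsection{The case $t>t_c$}

We use the following special case of \cite[Theorem 1.5]{J16}. Let $g$ be a bounded functional with $\E g(\ctn)^2=O(n^{-c})$, and let $\Sigma(T):=\sum_{v\in T}g(T_v)$. Then, for some $\gamma^2\ge0$,
\[
\frac{\Sigma(\ctn)-n\E g(\cT)}{\sqrt n}\dto N(0,\gamma^2),\qquad\frac{\Var\Sigma(\ctn)}n\to\gamma^2.
\]

Take $g(T)=f(Y(T))$, so that $\Sigma(T)=X(T)-t|T|$. Let $J:=\lfloor n^{1/4}\rfloor$, and let $\lambda\in(0,1]$ satisfy $K(\lambda)<0$. On $\cA_J$ we have $Y(\ctn)\ge V_J$ by \eqref{path}. Thus \eqref{top} and \eqref{AJ} give
\[
\E g(\ctn)^2\le Cn^{-1/4}+C(1+K(\lambda))^J.
\]
This proves the normal limit for $\log R(\ctn)$, and Lemma~\ref{LSR} transfers it to $\log S(\ctn)$.

It remains to show that $\gamma^2>0$. As in \cite{CJ}, we resample small fringe subtrees. Stack two bushes with different values above a single node, in the two possible orders. By \eqref{path}, the resulting trees have the same order but different $R$. Hence $X(\cT_k)$ is non-constant for some $k$, which we fix.

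For a node $v$, let
\[
\chi_v:=\frac{\partial X(T)}{\partial X(T_v)}=\prod_{u\prec v}p(Y(T_u))\le1.
\]
By \eqref{path}, $1+R(T)$ is an affine function of $e^{X(T_v)}$ with non-negative coefficients. So changing $X(T_v)$ by $x$ changes $\chi_v$ by a factor between $e^{-|x|}$ and $e^{|x|}$. Let $\chi(j,n)$ be the expectation of the sum of $\chi_v$ over the nodes of $\ctn$ with $|T_v|=j$.

By \eqref{dY}, $\sum_v\chi_v\ge\partial X(T)/\partial t$. By \eqref{lln} and convexity, $n^{-1}\partial X(\ctn)/\partial t\pto F'(t)>0$. Choose $j_0$ with $\P(|\cT|>j_0)<F'(t)/2$. Then for every large $n$ there is $j\le j_0$ with $\chi(j,n)\ge cn$. Replacing the fringe subtree of order $j$ by one of order $k$ changes $\chi_v$ and the Galton--Watson probability by bounded factors. So $\chi(k,n-j+k)\ge cn$, by \eqref{pin}. Hence $\chi(k,n)\ge cn$ for infinitely many $n$.

Let $\cF$ record $\ctn$ except for the shapes of its fringe subtrees of order $k$, and let $w$ range over the roots of these subtrees. Given $\cF$, the variables $X(T_w)$ are independent copies of $X(\cT_k)$. As a function of $X(T_w)$ alone, $X(\ctn)$ has derivative at least $c\chi_w$ throughout the range of $X(\cT_k)$. Therefore
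\[
\Cov\bigl(X(\ctn),X(T_w)\mid\cF\bigr)\ge c\E[\chi_w\mid\cF].
\]
The inequalities of Bessel and Cauchy--Schwarz give
\[
\Var\bigl(X(\ctn)\mid\cF\bigr)\ge c\sum_w\E[\chi_w\mid\cF]^2\ge\frac cn\Bigl(\sum_w\E[\chi_w\mid\cF]\Bigr)^2.
\]
Taking expectations, $\Var X(\ctn)\ge c\chi(k,n)^2/n$. This is at least $cn$ for infinitely many $n$, so $\gamma^2>0$. \qed

\section{The order of subtrees}\label{Sorder}

\begin{proof}[Proof of Theorem~\ref{Torder}]
For $u>0$, Markov's inequality gives
\begin{equation}\label{chern}
\begin{aligned}
\P(|\ctn'|\ge k\mid\ctn)&\le e^{-uk}R(\ctn;t+u)/R(\ctn;t),\\
\P(|\ctn'|\le k\mid\ctn)&\le e^{uk}R(\ctn;t-u)/R(\ctn;t).
\end{aligned}
\end{equation}
For (i), take $t+u<t_c$, and use Theorem~\ref{Tphase}(i) and $R\ge e^t$. For (iii), use \eqref{lln} with $u$ small, and the differentiability of $F$. The asymptotics of $F'$ follow from \eqref{quad} by convexity.

For the upper bound in (ii), take $u=n^{-1/3}$ and use \eqref{win}. For the lower bound, let $\eps>0$. Choose $x>0$ with $\P(Z_\alpha>2x)>1-\eps$. By Remark~\ref{Rends}, there is $\alpha'>0$ with $\P(Z_{\alpha-\alpha'}<x)>1-\eps$. Take $u=\alpha'c_2n^{-1/3}$. With probability at least $1-2\eps-o(1)$, the last ratio in \eqref{chern} is at most $e^{-xc_1n^{1/3}}$. The bound then tends to $0$ for $k=xc_1n^{1/3}/(2u)$, which is a constant times $n^{2/3}$.
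\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcount}]
We have $F(t)\ge t$ and $F'\le1$, so $F'(t)\to1$ as $t\to\infty$. Thus for each $u\in(0,1)$ there is $t>t_c$ with $F'(t)=u$, and then $\Psi(u)=F(t)-ut$. Now \eqref{quad} and Theorem~\ref{Torder}(iii) give \eqref{Psi0}. The function $\Psi$ is concave, and it is non-negative since $F(t)\ge\max(t,0)$. It is positive near $0$, and hence on $(0,1)$.

By passing to subsequences, we may assume that $k/n\to u\in[0,1)$. For every $t$,
\begin{equation}\label{up}
N_k(\ctn)\le e^{-tk}S(\ctn;t).
\end{equation}

Suppose first that $u>0$, and let $F'(t)=u$. The upper bound follows from \eqref{up} and Theorem~\ref{Tphase}(ii). By Theorem~\ref{Torder}(iii), there is a random $k'=k+\op(n)$ such that w.h.p.\ the root subtrees of order $k'$ have total weight at least $R(\ctn;t)/(2n)$. Their number is then at least $e^{n\Psi(u)-\op(n)}$.

Each of them can be turned into a root subtree of order $k$ by adding or deleting $|k-k'|$ nodes. Each result arises at most $\binom n{|k-k'|}=e^{\op(n)}$ times. This gives the lower bound.

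Now let $u=0$; we must show that $k^{-1}\log N_k(\ctn)\pto|t_c|$. The upper bound follows from \eqref{up} and Theorem~\ref{Tphase}(i), letting $t\uparrow t_c$.

For the lower bound we find a suitable fringe subtree. Let $\xi_1,\dots,\xi_n$ be independent copies of $\xi$, conditioned to have sum $n-1$. By the cycle lemma \cite{J12}, exactly one cyclic shift of this sequence is the depth-first outdegree sequence of a tree, and that tree is distributed as $\ctn$. Every block of consecutive terms that is itself the outdegree sequence of a tree corresponds to a fringe subtree.

Choose $m$ with $k\ll m\ll n$. By the local limit theorem, $(\xi_1,\dots,\xi_m)$ is within total variation distance $o(1)$ of an unconditioned independent sequence. An infinite independent sequence splits into the outdegree sequences of independent copies of $\cT$. Fix $A>1$, and let $\widetilde\cT$ be the first of these trees whose order $N$ is at least $Ak$.

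By \eqref{pin}, $\widetilde\cT$ ends after $\Op(k)$ terms. So we may couple the trees such that w.h.p.\ $\widetilde\cT$ is a fringe subtree of $\ctn$. Given $N$, the tree $\widetilde\cT$ is distributed as $\cT_N$, and $A\le N/k=\Op(1)$. The case $u>0$ and the concavity of $\Psi$ now give, w.h.p.,
\[
\log N_k(\ctn)\ge\log N_k(\widetilde\cT)=N\Psi(k/N)+\op(k)\ge kA\Psi(1/A)+\op(k).
\]
By \eqref{Psi0}, $A\Psi(1/A)\to|t_c|$ as $A\to\infty$.
\end{proof}

\end{document}
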